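\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\bbN}{\mathbb N}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbE}{\mathbb E}
\newcommand{\calP}{\mathcal P}
\newcommand{\calR}{\mathcal R}
\newcommand{\calG}{\mathcal G}
\newcommand{\calO}{\mathcal O}
\newcommand{\calH}{\mathcal H}
\newcommand{\calF}{\mathcal F}
\newcommand{\frg}{\mathfrak g}
\newcommand{\eps}{\varepsilon}
\newcommand{\Start}{\mathrm{Start}}
\newcommand{\Exit}{\mathrm{Exit}}
\newcommand{\Wk}{\mathrm{Wk}}
\newcommand{\Sc}{\mathrm{Sc}}
\newcommand{\Fan}{\mathrm{Fan}}

\begin{document}
\title{Failure of Homogenization for Combustion in I.I.D.\ Media}
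\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Reaction-diffusion equations with random ignition reactions of finite range of dependence are known to homogenize in dimensions $d\le 3$. We show that some restriction on the dimension is necessary. In every sufficiently large dimension we construct an ignition reaction, determined locally by i.i.d.\ random variables on $\bbZ^d$, whose rescaled solutions converge to $0$ in $L^1_{\rm loc}$ on an open space-time wedge and yet exceed $\frac34$ somewhere in each ball in that wedge. Transition zones therefore grow linearly in time, and there is neither a front speed nor a Wulff shape. Moreover, an arbitrarily small density of impurities multiplies the speed of the burnt region by a large factor. The reaction simulates ballistic coalescing walkers whose density decays so quickly that the total heat they release is small.
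\end{abstract}

\maketitle

\section{Introduction}

Combustion in a disordered medium is commonly modeled by the equation
\begin{equation}\label{1.1}
u_t=\Delta u+f(x,u,\omega)
\end{equation}
on $(0,\infty)\times\bbR^d$. Here $u\in[0,1]$ is a normalized temperature, $\omega$ ranges over a probability space, and the \emph{ignition reaction} $f\ge0$ is switched off when $u$ is below a local ignition temperature. A large enough hot region spreads at a linear rate, and the basic question is what this invasion looks like from far away. \emph{Homogenization} is the statement that
\[
u_\eps(t,x):=u(\eps^{-1}t,\eps^{-1}x)
\]
almost surely converges, as $\eps\to0$, to the characteristic function of a deterministic open set $\Theta$. The convergence should be locally uniform off $\partial\Theta$, and the boundary should move with a speed that depends only on its normal.

Deterministic speeds in one dimension were obtained by Nolen and Ryzhik \cite{NR}. Lin and Zlato\v s \cite{LZ} reduced homogenization in several dimensions to the existence of suitable front speeds. They proved it for periodic reactions in all dimensions, and for isotropic stationary ergodic ones when $d\le3$. Zhang and Zlato\v s \cite{ZZ}, building on the martingale method of Armstrong and Cardaliaguet \cite{AC}, then proved it for all pure ignition reactions with a finite range of dependence when $d\le 3$. They obtained algebraic rates in \cite{ZZq}.

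The condition $d\le3$ comes from the work of Zlato\v s \cite{Z}, who showed that the zone between $u\sim0$ and $u\sim1$ has bounded width precisely in these dimensions. If $d\ge4$, then a thin and highly reactive wire can burn without igniting its surroundings. Long wires also occur in i.i.d.\ media and can make the width unbounded \cite{Z}. But such wires are exponentially rare, while a periodic array of infinite wires heats up the whole medium, so neither obstructs homogenization. Zhang and Zlato\v s showed that their theorem holds in all dimensions under a priori bounds on solutions, which include $O(t^\alpha)$ growth of the width for some $\alpha<1$. They left open whether the restriction on $d$ is needed, and whether linear growth can occur when the range of dependence is finite.

In this paper we show that linear growth does occur, and that homogenization fails, in i.i.d.\ media of large dimension. The counterexamples for non-convex Hamilton-Jacobi equations in \cite{FS,Zil} are of a different nature, because they use long range correlations. The splitting of the interface into a fast head and a slow tail resembles the example of Caffarelli and Monneau \cite{CM} for forced mean curvature flow. That example is periodic, however, and periodic ignition reactions always homogenize.

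\subsection{Hypotheses and Main Results}
Our reactions have the following simple form.

\begin{itemize}
\item[\textbf{(H)}] We have $f(x,u,\omega)=g(x)\,(u-\theta(x,\omega))_+\,(1-u)$, where $\omega=(\omega_y)_{y\in\bbZ^d}$ are i.i.d.\ with values in a finite set. The function $g>0$ is Lipschitz and $\bbZ^d$-periodic. The function $\theta$ is uniformly Lipschitz in $x$, is stationary under integer shifts, takes values in $[\theta_1,\frac12]$ for some $\theta_1\in(0,\frac18]$, and depends only on those $\omega_y$ with $|y-x|_\infty\le2$.
\end{itemize}

These are pure ignition reactions with a finite range of dependence, in the integer-shift setting of \cite[Example 1.5]{ZZ}. Let $\calH:=\{x\in\bbR^d\,|\,x_1<0\}$.

\begin{theorem}\label{T.1}
There is $d_0$ such that for each $d\ge d_0$ and $\Lambda_0\ge3$, there are $f$ satisfying \textbf{(H)} and speeds $c_+\ge\Lambda_0c_->0$ with the following property. For almost all $\omega$, each solution to \eqref{1.1} with $(1-\theta_1)\chi_\calH\le u(0,\cdot)\le\chi_\calH$ satisfies
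\begin{align}
\lim_{t\to\infty}\int_Bu(t,tx)\,dx&=0&&\text{for each ball }B\subseteq\{x_1>c_-\},\label{1.2}\\
\liminf_{t\to\infty}\,\sup_{x\in B}u(t,tx)&\ge1-\theta_1&&\text{for each ball }B\subseteq\{0<x_1<c_+\}.\label{1.3}
\end{align}
\end{theorem}

Following \cite{Z}, define the \emph{width} $\mathcal L_{u,\theta}(t)$ to be the supremum of the distances from points of $\{u(t,\cdot)\ge\frac12\}$ to the set $\{u(t,\cdot)\ge\theta\}$.

\begin{corollary}\label{C.1}
The following hold almost surely for $f$ and $u$ from Theorem \ref{T.1}.

(i) There is no open set $\Theta$ such that $u_\eps\to\chi_\Theta$ locally uniformly off $\partial\Theta$, even along a sequence $\eps\to0$. There is no front speed in direction $e_1$.

(ii) We have $\liminf_{t\to\infty}t^{-1}\mathcal L_{u,\theta}(t)\ge c_+-2c_->0$ for all $\theta<1$ close to $1$.

(iii) There is no Wulff shape. That is, if a solution $v$ has compactly supported initial data with $(1-\theta_1)\chi_{B_1(0)}\le v(0,\cdot)\le 1$, then there is no open set $\mathcal S$ such that $v(t,t\,\cdot)\to\chi_{\mathcal S}$ locally uniformly off $\partial\mathcal S$.
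\end{corollary}

The hot points in \eqref{1.3} occupy a vanishing fraction of the volume, but they have macroscopic consequences. Let $I_\varrho\subseteq\bbZ^d$ contain each site with probability $\varrho$, independently of the other sites and of $\omega$, and let
\[
f_\varrho:=f+\Lambda_1\,(R_1-d(x,I_\varrho))_+\,(u-\tfrac12)_+\,(1-u).
\]

\begin{corollary}\label{C.2}
There are $\Lambda_1,R_1$ such that for each $\varrho>0$, solutions with reaction $f_\varrho$ and initial data from Theorem \ref{T.1} almost surely satisfy $u(t,t\,\cdot)\to1$ locally uniformly on $\{0<x_1<c_+\}$.
\end{corollary}

So the speed of the burnt region is at most $c_-$ when $\varrho=0$ and at least $c_+$ for each $\varrho>0$.
\smallskip

\noindent{\it Remarks.} 1. Our $d_0$ is very large, and the dimensions $4\le d<d_0$ remain open.

2. A uniformly random shift makes $f$ stationary ergodic under all of $\bbR^d$, as in \cite[Example 1.5]{ZZ}. The range of dependence is then finite conditionally on the shift. The lattice structure is essential to our construction.

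\subsection{Ideas of the Proof}
Think of thin flames as walkers that leave the burnt region ballistically. Their trails keep burning, so they will ignite the medium unless their density at distance $n$ is summable in $n$. Coalescing random walks have density of order $1/n$ in high dimensions, which just fails. Our walkers occasionally stop, search their layer $\{x_1=n\}$ for a rare pattern, and jump to it. The search also releases heat, so it must find patterns while inspecting only a tiny part of the layer. We use stars of stars in a locally tree-like random graph, which can be found from any of their many points. This was suggested by the tribes function \cite{BL} and by the algorithms with small revealment of Benjamini, Schramm, and Wilson \cite{BSW}.

The search needs unbounded memory, which we store in extra coordinates. The comparison principle only allows monotone logic, so overlapping computations can create false signals. We suppress these by representing each signal at many points, as in a Bloom filter \cite{B}, and confine auxiliary signals by an eroder of the kind studied by Toom \cite{T}. The remaining errors are too rare to line up along a path, by an estimate of greedy lattice animal type \cite{CGGK}. Hierarchical computation in a homogeneous noisy medium goes back to G\'acs \cite{G}, although we do not use self-simulation.

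\subsection{Organization of the Paper}
Section \ref{S2} contains preliminaries. We construct the patterns in Section \ref{S3}, the walkers in Section \ref{S4}, and a monotone circuit that runs them in Section \ref{S5}. In Section \ref{S6} we define $f$ and prove \eqref{1.3}. Section \ref{S7} controls the errors, and Section \ref{S8} completes the proofs. Two constructions are postponed to the appendices.

\section{Preliminaries and Notation}\label{S2}

The first lemma is known. Its first case is \cite[Lemma 2.1]{ZZ}, and the second follows from \cite{AW} because $f\ge(\min g)(u-\frac12)_+(1-u)$.

\begin{lemma}\label{L.2.1}
If $f$ satisfies \textbf{(H)}, then there are $c_0,R>0$ and $\theta_2<1$ such that the following holds. Assume that either $u$ solves \eqref{1.1} and $u(t_0,y)\ge\theta_2$ with $t_0\ge1$, or $u\ge0$ is a supersolution and $u(t_0,\cdot)\ge\frac34$ on $B_R(y)$. Then $\inf_{B_{c_0t}(y)}u(t_0+t,\cdot)\ge1-o(1)$ as $t\to\infty$, uniformly in $u,t_0,y,\omega$.
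\end{lemma}

\begin{lemma}\label{L.2.2}
For any $0<a_0\le a_1<1$, $\delta\in(0,1)$, and $\rho,K>0$, there is $\Lambda$ such that the following holds. Let $y:[0,\infty)\to\bbR^d$ be $K$-Lipschitz, and let $u$ solve \eqref{1.1} with a Lipschitz reaction $f\geq 0$. Assume that $u(t_0,\cdot)\ge a_0$ on $B_\rho(y(0))$, and that $f\ge\Lambda$ on $B_\rho(y(0))\times[(1-\delta)a_0,a_1]$ and on each $B_\rho(y(s))\times[(1-\delta)a_1,a_1]$. Then $u(t_0+1+s,y(s))\ge a_1$ for all $s\ge0$.
\end{lemma}

\begin{proof}
Let $Z(x):=\varsigma^{-3}(\rho-|x|)_+^3$ wherever this is at most $1-\delta$. Extend it to a $C^2$ function with $Z(0)=1$ and with values in $(1-\delta,1]$ elsewhere. If $\varsigma$ is small, then $\Delta Z\ge K|\nabla Z|+Z/a_0$ on $\{Z\le1-\delta\}$. Let $a(t)$ grow linearly from $a_0$ to $a_1$ on $[0,1]$ and then stay constant. Then $a(t)Z(x-y((t-1)_+))$ is a subsolution when $\Lambda$ is large, and the claim follows by comparison.
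\end{proof}

We use two standard concentration bounds. If $Y_\alpha\in[0,1]$ are independent and their sum has mean $\mu\le s$, then
\begin{equation}\label{2.1}
\bbP\Big(\sum Y_\alpha\ge s\Big)\le(e\mu/s)^s.
\end{equation}
Next, let each $Y_x\in[0,2]$, $x\in\bbZ^k$, be a function of independent variables located within distance $\rho\ge1$ of $x$, and let $\sum\bbE Y_x\le2N$. Then for $s\in(0,1]$ we have
\begin{equation}\label{2.2}
\bbP\Big(\sum(Y_x-\bbE Y_x)>sN\Big)\le\exp\big(-s^2N/C_k\rho^k\big).
\end{equation}
To see this, split $\bbZ^k$ into $O(\rho^k)$ independent families and apply H\"older's inequality to the exponential moment.

Let $X_s$ be the Brownian motion with generator $\Delta$, started from $\xi$. If $u$ solves \eqref{1.1}, then for each stopping time $\mathfrak t\le t$ we have
\begin{equation}\label{2.3}
u(t,\xi)=\mathbf E_\xi\Big[u(t-\mathfrak t,X_{\mathfrak t})+\int_0^{\mathfrak t}f(X_s,u(t-s,X_s),\omega)\,ds\Big].
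\end{equation}
Recall that $X$ hits $B_\rho(y)$ with probability $\min\{1,\rho/|\xi-y|\}^{d-2}$, and that it visits a given ball of bounded radius after time $s$ with probability at most $Cs^{1-d/2}$.

\subsection{Notations}
We let $\bbN_0:=\{0,1,\dots\}$. The parameters will be chosen in the order
\[
r,A;\qquad S,b,p,\gamma,q;\qquad k;\qquad d,m;\qquad \tau_0,V,c_+;\qquad c;\qquad j_0;\qquad M,\eta.
\]
It is crucial that $r$ and $A$ are absolute constants. A constant $C$ may change from line to line and may depend on the parameters chosen so far, but never on $j_0,M,\eta$ or on a scale index $i,j$. The two basic sequences of scales are $P_j:=2^{Aj}$ and $W_j:=P_j^2$.

\section{Rare Patterns That Are Cheap to Find}\label{S3}

\subsection{Stars of stars}
Let $S\ge2$ and $b\ge S$ be integers, and put
\[
b_*:=2(S+1)b,\qquad \vartheta:=(S+1)^{-2}b^{-1}.
\]
Given $j\ge1$, take disjoint alphabets as follows: $i+1$ alphabets of $b$ letters for each \emph{level} $i\in\{0,\dots,j-1\}$, and $j$ further alphabets of $b_*$ letters. Let $\Gamma$ be the free group on all the letters. Let $D_i$ consist of the $b^{i+1}$ words formed by taking one letter from each alphabet of level $i$, in a fixed order. The last $j$ alphabets similarly yield a set $D_*$ of $b_*^j$ words.

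Suppose that $\Gamma$ acts on the right on a set $\calP$, some of whose points are marked. For each $y\in\calP$ and $w\in D_i$, join $y$ to $yw$ by an edge of level $i$. Loops and multiple edges are allowed.

The \emph{$0$-clusters} are the marked points, each being its own \emph{root}. Given the $i$-clusters, let $\mathcal X_i$ be their union, and consider the multigraph on them formed by the level $i$ edges with both ends in $\mathcal X_i$. Each connected component that is a star with exactly $S$ leaves and $S$ edges is merged into an \emph{$(i+1)$-cluster}, whose root is the root of its center. All other components are discarded. Thus an $i$-cluster has $(S+1)^i$ points and one root. Since whole components are merged,
\begin{equation}\label{3.1}
\text{if $i'<i$, then level $i'$ neighbors of $y\in\mathcal X_i$ that lie in $\mathcal X_{i'}$ belong to its $i$-cluster.}
\end{equation}

Let $\calR_i(z)$ be the smallest set that contains $z$ and, for all $i'<i$, contains those level $i'$ neighbors of its points that lie in $\mathcal X_{i'}$. A search for clusters will only be able to visit $z$ if it starts in this set.

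The \emph{search of level $i$} from a finite set $Y$ is as follows. Declare the points of $Y$ queued, and examine one by one the $2b^{i+1}$ level $i$ edges at each queued point. If the other end is neither queued nor previously tested, test whether it lies in $\mathcal X_i$, and if so, queue its $i$-cluster. When $Y$ is an $i$-cluster, this finds its component, and so it recursively defines the test for $\mathcal X_{i+1}$. When $Y=\calR_i(z)$, it finds $\calR_{i+1}(z)$ by \eqref{3.1}. These procedures are \emph{explorations}: each step applies a letter or its inverse to a visited point, and learns the mark of the result and which visited point it equals, if any.

\begin{lemma}\label{L.3.1}
For each $S$ there are $b$, $p\in(0,1)$, $\mu_->0$, and $C_S$ such that the following holds for all $j$. Let $\calP=\Gamma$, with points marked independently with probability $p$, and let $p_i:=\bbP(z\in\mathcal X_i)$. Then
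\[
\mu_i:=2b^{i+1}(S+1)^ip_i\in[\mu_-,\tfrac12]\quad\text{for }i\le j,\qquad \bbE|\calR_j(z)|\le2^j.
\]
The set $\calR_j(z)$ and the events $\{z\in\mathcal X_j\}$ and $\{zD_*\cap\mathcal X_j=\emptyset\}$ are determined by explorations with at most $C_S^j$ steps on average.
\end{lemma}

\begin{proof}
Let $\Gamma_i$ be generated by the letters of levels less than $i$, and $\Gamma_i'$ by those of level $i$. The $i$-clusters in distinct cosets $y\Gamma_i$ are independent. Consider a search of level $i$ from $Y\subseteq\Gamma_i$, and use normal forms in $\Gamma_i*\Gamma_i'$. By induction, each queued point is $yv$, where $v\in\Gamma_i'$ and $y$ is a queued point whose normal form does not end in $\Gamma_i'$. Indeed, a neighbor $yvw$ either equals $y$ or ends in $\Gamma_i'$, and in the latter case the other points of its cluster end in $\Gamma_i$. All tested points thus end in $\Gamma_i'$, so they lie in distinct cosets, different from $\Gamma_i$. Hence \emph{the tests are independent trials with success probability $p_i$.}

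Let $Y$ be an $i$-cluster. It has $N:=2b^{i+1}(S+1)^i$ edges of level $i$, which lead to distinct points outside $Y$. Assume that $\mu_i=Np_i\le\mu_+:=\frac1{2(S+1)}$. If the component of $Y$ is a star with $S$ leaves, then $S$ of the first $(S+1)N$ trials succeed. Conversely, $Y$ is the center of such a star if exactly $S$ of its $N$ neighbors lie in $\mathcal X_i$ and all later trials fail. Here we use that two leaves cannot be adjacent. By the normal form, this would require a triangle of level $i$ edges, while each word in $D_i^{\pm1}$ has exponent sum $\pm(i+1)$. Therefore
\[
\tfrac12(\mu_i/S)^S\le\binom NSp_i^S(1-p_i)^{(S+1)N}\le\frac{p_{i+1}}{p_i}\le((S+1)\mu_i)^S.
\]
Note that $\mu_{i+1}/\mu_i=(S+1)b\,p_{i+1}/p_i$. We can thus choose $b$ so large that $\mu_i=\mu_+$ implies $\mu_{i+1}\ge\mu_+$, and then $\mu_-\in(0,\mu_+)$ so small that $\mu_i=\mu_-$ implies $\mu_{i+1}\le\mu_-$. Each $\mu_i$ is a polynomial in $p$ and does not depend on $j$. The intermediate value theorem now yields nested closed intervals of $p$ such that $\mu_i$ maps the $i$th one onto $[\mu_-,\mu_+]$, and its endpoints to $\mu_-$ and $\mu_+$. We take $p$ in their intersection.

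The mean number $E$ of edges examined in a search from $Y$ satisfies $E\le2b^{i+1}|Y|+\mu_iE$. Applying this to truncated searches gives $E\le4b^{i+1}|Y|$. It follows that $\bbE|\calR_{i+1}(z)|\le(1+2\mu_i)\bbE|\calR_i(z)|$. It also follows that the mean number $t_i$ of steps in a test for $\mathcal X_i$ satisfies $t_{i+1}\le t_i+2\mu_i(t_i+i+1)$, so $t_i\le C2^i$. The remaining claims are immediate.
\end{proof}

\subsection{Passage to the lattice}
Now let $\calP:=\bbZ^k\times\{0,1\}$. Both points over a site $x\in\bbZ^k$ carry the same mark, and the marks of the sites are i.i.d.\ with mean $p$. Each letter acts as a composition of $jk$ \emph{stages}, one for each vector $v=2^he_i$ with $0\le h<j$ and $1\le i\le k$. A stage is the bijection
\[
(x,\alpha)\mapsto(x+\alpha'v,\alpha'),\qquad \alpha':=\alpha+\epsilon(x)\bmod2,
\]
where the $\epsilon(x)$ are fair bits, independent for distinct sites, stages, and letters. We call $\alpha'$ the \emph{digit} of the stage.

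\begin{lemma}\label{L.3.2}
If $k$ is large in terms of $S$, then each exploration from Lemma \ref{L.3.1} on $\Gamma$ can be coupled with the same exploration on $\calP$ so that they agree except with probability $C2^{-jk/5}$.
\end{lemma}

\begin{proof}
Run the exploration on $\Gamma$. It traverses a subtree of the Cayley graph, which has at most $N:=2^{jk/4}$ edges except with probability $C_S^j/N$. Map this tree into $\calP$ edge by edge, using a new independent bit at each stage. This agrees with the true exploration on $\calP$ unless two vertices land over the same site, or two edges with the same letter use the same site at the same stage.

Whether an edge is traversed forward or backward, its first $jk-1$ digits are fair bits, independent of all other digits. Distinct values of these digits give distinct displacements. In each possible coincidence, the difference of the two sites includes the displacement along a whole edge, with one exception. The exception is when the head of one edge is the tail of the other, and then it consists of the final digits of one edge and the complementary initial digits of the other. So each coincidence has probability at most $2^{1-jk}$, and there are at most $CjN^2$ of them.
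\end{proof}

Define $\psi_j:\bbZ^k\to\bbZ^k$ as follows. Take the lexicographically first $w\in D_*$ with $(x,0)w\in\mathcal X_j$, and let $\psi_j(x)$ be the site of the root of the $j$-cluster of $(x,0)w$. If there is no such $w$, let $\psi_j(x):=x$.

\begin{proposition}\label{P.3.3}
Let $k$ be large in terms of $S$.

(i) We have $\bbP(x\in\psi_j(\bbZ^k))\le C\vartheta^j$.

(ii) Let $Z\subseteq\bbZ^k$ be independent of the marks and bits, with $\bbP(x\in Z)\le\sigma$ for all $x$. Let $\Xi$ be a bijection of $\calP$ that is a translation-covariant function of the bits. Then for each $z\in\calP$,
\[
\bbP\big((Z\times\{0\})D_*\cap\calR_j(\Xi(z))\ne\emptyset\big)\le C(2b_*)^j\sigma+C2^{-jk/5}.
\]
\end{proposition}

\begin{proof}
(i) By stationarity, the density of roots is $(S+1)^{-j}$ times that of $\mathcal X_j$, so it is at most $C\vartheta^j$ by the two lemmas. On $\Gamma$, the points of $zD_*$ lie in distinct cosets of $\Gamma_j$. So the search fails there with probability $(1-p_j)^{b_*^j}\le\exp(-2^j\mu_-/2b)$, and Lemma \ref{L.3.2} applies again.

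(ii) Each word is a bijection, so the probability is at most $\bbE\min\{1,\sigma b_*^j|\calR_j(\Xi(z))|\}$. By stationarity, the sum of these expectations over the two points above a site is unchanged if we remove $\Xi$. Now use the two lemmas.
\end{proof}

The gain we will exploit is that $2b_*\vartheta=4/(S+1)$ is as small as we wish.

\section{Coalescing Walkers}\label{S4}

\subsection{One move and its program}
Consider a \emph{layer} $\bbZ^{k+1}$ with basis $e_0,\dots,e_k$, and call the translates of $\{0\}\times\bbZ^k$ \emph{slices}. The sites carry i.i.d.\ \emph{coins}, each consisting of three independent bits with means $p$, $q$, and $\frac12$. The coin \emph{with label} $\ell\in\bbN_0$ at $x$ is the coin at $x+\ell e_0$. Within one slice this gives an infinite i.i.d.\ sequence at each site. We use distinct labels, of size at most $C(j+1)^4$, for all the marks and bits that involve the index $j$. In particular, $\psi_1,\psi_2,\dots$ are independent maps of each slice.

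A walker at $x$ makes the following \emph{move} within its slice. For $j=1,2,\dots$ it reads a bit with mean $q$ at its current site. If the bit is $1$, the walker \emph{waits} by counting down from $P_j$. It then \emph{scatters} by a vector uniformly distributed in $[0,P_j)^k$, reading the binary digits at its successive positions. If the bit is $0$, the walker sets $J(x):=j-1$, applies $\psi_{J(x)},\dots,\psi_1$ in this order, and stops. Let $\varphi(x)$ be its final site.

We need to execute this move using monotone logic. A \emph{program} has finitely many predicates, and its \emph{facts} are expressions $F(x,\nu)$, with $F$ a predicate, $x\in\bbZ^{k+1}$ a site, and $\nu\in\bbN_0^r$ the contents of $r$ registers. It has finitely many \emph{rules}
\begin{equation}\label{4.1}
F'(x+e,\lambda'(\tau))\ \Leftarrow\ F(x,\lambda(\tau)),\ G(x,\lambda(\tau))\qquad(x\in\bbZ^{k+1},\ \tau\in\bbN_0^r),
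\end{equation}
where $|e|\le1$ and $\lambda,\lambda'$ are affine maps with coefficients in $\bbN_0$. We call $F$ the \emph{principal premise}. The \emph{side premise} $G$ may be absent. A rule with $e=0$ and $\lambda'\equiv0$ may be conditional on the value of the coin at $x$. Some predicates are \emph{broadcasts}. These are produced only by rules with $e=0$, and are never principal premises. The last register is the \emph{fuel}, and $\mathbf e:=(0,\dots,0,1)\in\bbN_0^r$.

A fact is \emph{true} if it can be derived from the facts $\Start(x,0)$ and $\Start(x,\mathbf e)$, with $x$ ranging over the layer. A \emph{chain from $x$} is a sequence of facts that begins with one of these two, each being obtained by a rule from its predecessor as the principal premise and a true side premise.

\begin{lemma}\label{L.4.1}
There are absolute constants $r,A\in\bbN$ such that for all $S,b,k$, the move is executed by a program with the following properties. Let the \emph{level} of a chain be the number of waits it has completed.

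(i) A chain from $x$ can end with $\Exit(x',\nu)$ only if $x'=\varphi(x)$ and $\nu=0$.

(ii) A chain of level $j$ stays within distance $CP_j$ of its start, and its non-broadcast facts satisfy $|\nu|\le CP_j$. If $j\ge1$, then at least $P_j/2$ of them satisfy $|\nu|\ge P_j/2$.

(iii) While computing $\psi_j(x)$, a chain stays within distance $CP_j$ of $x$. Up to shifts in direction $e_0$, it only visits the lattice paths followed when an initial part of a word is applied to a point $y$. Here either the word is in $D_*$ and $y=(x,0)$, or it is in $D_i^{\pm1}$, $y\in\mathcal X_i$, and $(x,0)D_*\cap\calR_j(y)\ne\emptyset$.

(iv) The fact $\Exit(\varphi(x),0)$ is derived from the two initial facts at $x$ in at most $CP_{J(x)}$ parallel rounds. Whenever a rule is applied in this derivation, some non-broadcast predicate has been derived at that site with the registers $\nu^\circ+h\mathbf e$ for all $h=0,\dots,H$. Here $\nu^\circ$ has no fuel, $1\le H\le P_{J(x)}$, all registers involved are at most $CH$, and $\lambda(\tau)$ either is one of these vectors or has no fuel. In each rule, $\tau_r$ affects only the fuel, and the fuel of $\lambda(\tau)$ is $0$, $\tau_r$, or $\tau_r+1$.
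\end{lemma}

The proof appears in Appendix \ref{SA}. We now put $a:=3r+4$ and fix $S$ so large that
\begin{equation}\label{4.2}
\max\big\{8/S,\ (2/S^2)^{1/(6A)}\big\}\le4^{-A(a+3)}.
\end{equation}
Take $b,p$ from Lemma \ref{L.3.1}, pick $\gamma\in(0,\frac14)$ with $\vartheta^{-3\gamma}\le2$, and let $q:=4^{-A(1+\gamma)}$. Since $\bbP(J(x)\ge j)=q^j$, we have
\begin{equation}\label{4.3}
\bbE\,W_{J(x)}<\infty.
\end{equation}
Finally, fix $k$ so large that Proposition \ref{P.3.3} holds and $\vartheta^22^{3\gamma Ak}\ge2$.

\subsection{Density of old walkers}
Take independent layers indexed by $n\in\bbZ$, with moves $\varphi_n$, and let $\calF_n$ be generated by the layers up to $n$. Define
\[
L_j:=\lceil W_j^{1-\gamma}\rceil,\qquad O_n^j:=\varphi_{n-1}\circ\dots\circ\varphi_{n-L_j}(\bbZ^{k+1}),\qquad\sigma_j:=W_j(2\vartheta)^j.
\]
The sets $O_n^j$ decrease in $j$. Let $U_i(O)$ be the set of final sites of level $i$ chains from points of $O$, in the layer under consideration.

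\begin{lemma}\label{L.4.2}
We have $\bbP(x\in O_n^j)\le C\sigma_j$. If $Q$ is a cube of side at least $P_j$ in a slice, then
\[
\bbP\big(|O_n^j\cap Q|>C\sigma_j|Q|\big)\le C\exp(-2^j/C).
\]
\end{lemma}

\begin{proof}
We may assume that $i:=\lfloor(1-3\gamma)j\rfloor\ge1$. Then $q^iL_j\ge W_j^\gamma$ and $L_j\vartheta^i\le C\sigma_j$. Work in one slice, and let $I:=\psi_i(\bbZ^k)$ and $\Psi:=\psi_1\circ\dots\circ\psi_{i-1}$. If $J(x)\ge i$, then $\varphi(x)\in\Psi(I)$. So for any set $O$ and any $h:\bbZ^k\to[0,1]$ with $\sum h\le|Q|$, we have
\[
\sum_{x\in\varphi(O)}h(x)\le\sum_xY_x,\qquad Y_x:=\chi_O(x)\chi_{\{J(x)<i\}}h(\varphi(x))+\chi_I(x)h(\Psi(x)).
\]
Let $Th(x):=\bbE[\chi_{\{J(x)<i\}}h(\varphi(x))]$, a convolution with total mass $1-q^i$. Stationarity and Proposition \ref{P.3.3}(i) give $\sum\bbE Y_x\le\sum_OTh+C\vartheta^i|Q|$, and also $\sum \bbE Y_x\le2|Q|$. Each $Y_x$ depends only on coins within distance $CP_i$ of $x$, and $\vartheta^{2i}|Q|/P_i^k\ge2^j$. So \eqref{2.2} shows that except with probability $\exp(-2^j/C)$,
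\[
\sum_{\varphi(O)}h\le\sum_OTh+C\vartheta^i|Q|.
\]
Apply this in layer $n-1-\ell$, conditionally on the earlier layers, with $h=T^\ell\chi_Q$ and $\ell=0,\dots,L_j-1$. We obtain $|O_n^j\cap Q|\le((1-q^i)^{L_j}+CL_j\vartheta^i)|Q|\le C\sigma_j|Q|$. The same iteration for the means proves the first claim.
\end{proof}

We say that $x$ is \emph{$j$-regular} in layer $n$ if in each slice, $O_n^j$ has at most $C\sigma_jP_j^k$ points within the distance $CP_j$ from Lemma \ref{L.4.1}(ii) of $x$. This event depends only on the layers $n-L_j,\dots,n-1$. By Lemma \ref{L.4.2}, the first constant can be fixed so that it fails with probability at most $C\exp(-2^j/C)$.

\begin{proposition}\label{P.4.3}
For $i\le j$ we have $\bbP(x\in U_i(O_n^j))\le CW_j^{-a}$. If $j\ge2$, then on the event that $x$ is $j$-regular we also have $\bbP(x\in U_j(O_n^j)\,|\,\calF_{n-1})\le CW_j^{-a}$.
\end{proposition}

\begin{proof}
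Say that a random set has intensity at most $\sigma$ if it contains each site with probability at most $\sigma$. This is preserved by any independent stationary random map $\Psi$, because $\sum_y\bbP(\Psi(y)=x)=1$.

First consider the computation of $\psi_\ell$ from an independent set $Z$ of intensity at most $\sigma\le1$ in one slice. Each path in Lemma \ref{L.4.1}(iii) can be completed to a whole word, using fixed letters. This gives $CP_\ell$ covariant bijections $\Xi$ such that a site can be visited only if the event in Proposition \ref{P.3.3}(ii) occurs for one of them and one of the two points over the site. The probability of a visit is also at most $C\sigma P_\ell^k$. Since $\min\{2^{-\ell k/5},\sigma2^{A\ell k}\}\le\sigma^{1/(6A)}$, that probability is at most
\begin{equation}\label{4.4}
CP_\ell\big((2b_*)^\ell\sigma+\sigma^{1/(6A)}\big).
\end{equation}

For the first claim, the walkers have intensity at most $C\sigma_j$ initially. So the same holds after each of the $CP_j$ unit steps of their scatters, and at the start of each $\psi_\ell$. We sum \eqref{4.4} over $\ell\le j$ and over the $CP_j$ slices from which $x$ can be reached. Using \eqref{4.2}, we get
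\[
\bbP(x\in U_i(O_n^j))\le C(j+1)W_j^2\big((8/S)^j+(2\vartheta)^{j/(6A)}\big)\le CW_j^{-a}.
\]
For the second claim, only $C\sigma_jP_j^k$ walkers in each slice can reach $x$. After scatter $j-1$, which precedes wait $j$, they have conditional intensity at most $C\sigma_j$. The same computation then applies.
\end{proof}

\section{A Monotone Circuit}\label{S5}

Let $D:=k+2+3r$ and $d_0:=D+3$. Fix $d\ge d_0$, and put
\[
\kappa:=3d,\qquad m_0:=10d\kappa,\qquad m:=m_0^2+2.
\]
Write the \emph{cells} $z\in\bbZ^d$ as $z=(n,x,\zeta)$, with layer $n=z_1$, site $x\in\bbZ^{k+1}$, and $\zeta\in\bbZ^{d-k-2}$. Each cell carries an independent coin. Given a large integer $M$, the \emph{sheets} are the sets $\bbZ^D\times\{y\}$ with $y\in M\bbZ^{d-D}$, and the \emph{bases} are the points $\beta\in M\bbZ^{d-k-2}$. For each base $\beta$, the coins at the cells $(\cdot,\cdot,\beta)$ define a system of walkers, and these systems are independent. From now on $\calF_n$ refers to all the coins in layers up to $n$.

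For $l=1,\dots,m$ and $\nu\in\bbZ^r$, let $E_l\nu:=(\nu,l\nu,l^2\nu,0)\in\bbZ^{d-k-2}$. The ranges of any three of these maps are linearly independent. A fact $F(x,\nu)$ in layer $n$ and base $\beta$ will be \emph{represented} by $m$ gates $F_l$ at the cells $(n,x,\beta+E_l\nu)$. For $l\ne l'$, let $\mathbb L_{l,l'}:=E_l\bbZ^r\oplus E_{l'}\bbZ^r$. The coefficient of $E_l\mathbf e$ in this lattice is called the \emph{height}, and $\|\cdot\|$ is the maximum norm of the $2r$ coefficients.

Each cell $z$ of a sheet has the following \emph{gates}: a walker gate $\Wk(z)$, \emph{markers} $F_l(z)$ for all predicates $F$, \emph{scaffold gates} $\Sc_{l,l'}(z)$, and separate \emph{fan gates} $\Fan_{l,l'}(z)$ for each rule. Here $l\ne l'$. A \emph{clause} turns on its head once all its premises are on, provided it is enabled. For a rule \eqref{4.1}, let $v(\tau):=E_{l'}\lambda'(\tau)-E_l\lambda(\tau)$. The clauses are as follows.

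\begin{itemize}
\item[(C1)] $\Start_l(z)\Leftarrow\Wk(z)$ and $\Start_l(z+E_l\mathbf e)\Leftarrow\Wk(z)$.
\item[(C2)] $\Wk(n+1,x,\zeta)\Leftarrow\Exit_1(n,x,\zeta)$, enabled only if $\zeta$ is a base.
\item[(C3)] $\Sc_{l,l'}(z)\Leftarrow F_l(z)$ for each non-broadcast $F$.
\item[(C4)] $\Sc_{l,l'}(z+v)\Leftarrow\Sc_{l,l'}(z),\,\Sc_{l,l'}(z+E_l\mathbf e)$ for each $v\in\mathbb L_{l,l'}$ of height $0$ with $0<\|v\|\le C_1$.
\item[(C5)] $\Fan_{l,l'}(z+v(0))\Leftarrow F_l(z),\,G_l(z)$.
\item[(C6)] $\Fan_{l,l'}(z')\Leftarrow\Fan_{l,l'}(z),\,\Sc_{l,l'}(z')$ whenever $z'=z+v(\tau)-v(0)\ne z$ with $\tau$ a basis vector of $\bbZ^r$.
\item[(C7)] $F'_{l'}(z+e)\Leftarrow\{\Fan_{l,l'}(z)\}_{l\ne l'}$. For a conditional rule, this is enabled only if the coin at $z$ has the required value.
\end{itemize}

\begin{lemma}\label{L.5.1}
If the constant $C_1$ is large and $\beta$ is a base, then $\Wk(n+1,\varphi_n(x),\beta)$ is obtained from $\Wk(n,x,\beta)$ in at most $CW_{J(x)}$ rounds of enabled clauses.
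\end{lemma}

\begin{proof}
We simulate the derivation from Lemma \ref{L.4.1}(iv). Consider one application of a rule, with $\nu^\circ$ and $H$ as there. In $H+1$ rounds, (C3) and (C4) turn on $\Sc_{l,l'}$ at all points $\beta+E_l(\nu^\circ+h\mathbf e)+v$, where $0\le h\le H$ and $v$ has height $0$ and $\|v\|\le C_1(H-h)$. Start a fan by (C5), and apply (C6) first $\tau_r$ times in the last direction and then in the other directions. While the height is positive, each step lowers it by one and changes the other coefficients by a bounded amount. At height $0$ all the coefficients stay below $CH$. So if $C_1$ is large, then the fan stays in the scaffold and reaches $\beta+E_{l'}\lambda'(\tau)$ in $CH$ rounds. Then (C7) produces the markers of the conclusion. Each of the $CP_{J(x)}$ rounds of the program thus takes at most $CP_{J(x)}$ rounds of the circuit.
\end{proof}

\section{The Reaction and the Fast Flames}\label{S6}

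We denote by $z_\frg$ the cell of a gate $\frg$. The next lemma is proved in Appendix \ref{SB}.

\begin{lemma}\label{L.6.1}
There are $R_0\ge\sqrt d$ and $\tau_0,\tau_1,\epsilon_0,\theta_1,\Lambda>0$, independent of large $M$ and of $\eta>0$, such that the following holds. The gates have disjoint compact \emph{bodies} $K_\frg\subseteq B_{R_0}(z_\frg)$, arranged periodically. Each clause has a ball called its \emph{sensor} in the body of its head, and a ball called an \emph{emitter} in the body of each premise. There is a periodic Lipschitz $\chi:\bbR^d\to[0,1]$ supported in the bodies. There is a uniformly Lipschitz $\theta(\cdot,\omega)$ with values in $[\theta_1,\frac12]$, which equals $\frac12$ outside the sensors of enabled clauses and has a fixed periodic profile inside them. For
\[
f(\xi,u,\omega):=(\eta+\Lambda\chi(\xi))\,(u-\theta(\xi,\omega))_+\,(1-u)
\]
we then have the following.

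(i) Call a gate \emph{hot from time $t$} if $u\ge1-\theta_1$ on its emitters at all times from $t$ on. Assume that the premises of an enabled clause are hot from time $t$, or that $u(t,\cdot)\ge1-\theta_1$ on its sensor. Then its head is hot from time $t+\tau_1$.

(ii) The probability that $X$ hits a body of a given sheet that is at distance at least $1$ from $X_0$ is at most $\frac14$.

(iii) Let $X_0=\xi\in K_\frg$. The probability that $X$ hits another body of the same sheet is at most $\theta(\xi,\omega)-\epsilon_0/4$, unless $\xi$ is in the sensor of an enabled clause. In that case this bound holds after we disregard the visits at times $s\ge\tau_0$ to the body of any one of its premises.
\end{lemma}

Fix $V\ge1$ such that in each clause, the cells of the premises are within distance $V\tau_0$ of the cell of the head. With $C$ from Lemma \ref{L.5.1}, let
\[
c_+:=\big(C\tau_1\bbE W_{J(0)}\big)^{-1},
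\]
which is positive by \eqref{4.3}. Then fix $c\in(0,1)$ such that $c_-:=3c\le c_+/\Lambda_0$.

\begin{proposition}\label{P.6.2}
Almost surely the following holds whenever $u(0,\cdot)\ge(1-\theta_1)\chi_\calH$. For each ball $B\subseteq\{0<x_1<c_+\}$ and all large $t$, the set $tB$ contains the bodies of at least $\sqrt t/5$ walker gates that have distinct bases and are hot from time $t$. In particular, \eqref{1.3} holds.
\end{proposition}

\begin{proof}
In a layer $n_0<-R_0$, the walker gates at the bases are hot from time $\tau_1$. By Lemmas \ref{L.5.1} and \ref{L.6.1}(i), the gates along the trajectory of a walker then become hot one after another, with delays at most $C\tau_1W_J$. These bounds and the displacements of the walker form an i.i.d.\ sequence with finite mean.

Let $y$ be the center of $B$ and let $t$ be a large integer. Choose $\lceil\sqrt t\,\rceil$ bases within distance $o(t)$ of the corresponding component of $ty$. Choose the initial site so that the mean site in layer $\lfloor ty_1\rfloor$ is within $O(1)$ of the corresponding component of $ty$. Since $y_1<c_+$, the law of large numbers shows that with probability at least $\frac12$, each of these walkers has reached the middle half of $tB$ by time $t$. The walkers are independent, so at least a quarter of them succeed, except with probability $\exp(-\sqrt t/C)$. Apply the Borel-Cantelli Lemma to a countable family of balls. Hot gates stay hot, so the claim extends to non-integer $t$.
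\end{proof}

\section{Control of the Errors}\label{S7}

The circuit malfunctions if fans from many bases meet, or if many sheets heat up the same region. We now construct a slowly advancing space-time set outside which neither happens. All the statements below hold when $j_0$ is large enough, and then $M>2W_{j_0}$ is large enough and $\eta$ small enough. We put $\delta:=\frac1{10d}$ and $s_0:=W_{j_0}$.

\subsection{Bad cells}
Let $z=(n,x,\zeta)$ lie in a sheet. For a base $\beta$ of that sheet, let $\iota(\beta)$ be the least $\iota\in\bbN_0$ with $|\beta-\zeta|\le W_\iota$. Call $\beta$ \emph{$(i,j)$-active} at $z$ if its walkers satisfy
\[
x\in U_i\big(O_n^{\max\{i,j,\iota(\beta)\}}\big).
\]
Let $N_j(z)$ count the bases with $\iota(\beta)\le\kappa j+1$ that are $(i,j)$-active for some $i\le\kappa j$. Off the sheets we let $N_j:=0$. Proposition \ref{P.4.3} and $a=3r+4$ yield
\begin{equation}\label{7.1}
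\bbE N_j(z)\le C\sum_{\ell\ge j}(\ell+1)^2W_\ell^{3r-a}\le CW_j^{-3}.
\end{equation}
For $j\ge j_0$, consider the following events at $z$. The first two are empty off the sheets.
\begin{itemize}
\item[(E1)$_j$] For some base with $\iota(\beta)\le j$, the site $x$ is not $j$-regular in layer $n$.
\item[(E2)$_j$] For some $i>\kappa j$ and some base with $\iota(\beta)\le i$, the site $x$ is $i$-regular and $x\in U_i(O_n^i)$.
\item[(E3)$_j$] $N_j(z)\ge m_0$.
\item[(E4)$_j$] For some $i\in[j_0,j]$, more than $W_i^{d/2-5/4}$ cells $z'$ with $|z'-z|\le2W_i^{1/2+\delta}$ have $N_j(z')\ge1$.
\end{itemize}
A cell is \emph{bad of type $(j,1)$} if (E1)$_j$ or (E2)$_j$ occurs within distance $W_j$ of it. It is \emph{bad of type $(j,2)$} if (E3)$_j$ or (E4)$_j$ does. The \emph{scales} of these types are $W_j$ and $W_{\kappa j+1}$, respectively.

\begin{lemma}\label{L.7.1}
For a type of scale $s$, the event that $z$ is bad is $\calF_{z_1+s}$-measurable, and its conditional probability given $\calF_{z_1-3s}$ is at most $s^{-10d}$.
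\end{lemma}

\begin{proof}
Measurability is clear, and all the relevant events except (E2)$_j$ are independent of $\calF_{z_1-3s}$. The event (E1)$_j$ has probability at most $CW_j^{3r}\exp(-2^j/C)$. By Proposition \ref{P.4.3}, the event (E2)$_j$ has probability at most $C\sum_{i>\kappa j}W_i^{-4}\le CW_j^{-12d}$ given all earlier layers. By \eqref{2.1} and \eqref{7.1}, the event (E3)$_j$ has probability at most $(CW_j^{-3})^{m_0}$.

The sheets contribute independently to the count in (E4)$_j$, each at most $CW_i^{(d-3)(1/2+\delta)}\le CW_i^{d/2-7/5}$. The mean of the count is at most $CW_i^{d/2+1/10}W_j^{-3}$. So for each $i$, \eqref{2.1} bounds the probability by $W_j^{-\ell}$, with $\ell:=W_i^{3/20}/C$ as large as we wish. It remains to sum over $CW_j^d$ cells.
\end{proof}

A \emph{step} goes from $(t',z')$ to $(t,z)$ in $[0,\infty)\times\bbZ^d$, with $|z-z'|\le V(t-t')$. It is \emph{slow} if $z_1-z_1'\le c(t-t')$. It is \emph{fast} if for some $j\ge j_0$, the cell $z$ is bad of type $(j,1)$ or $(j,2)$ and $t-t'\le W_{j+1}$. Let $\Phi$ be the set of points that can be reached from $\{(0,z)\,|\,z_1\le s_0\}$ by finitely many slow or fast steps. Its time slices are non-decreasing.

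\begin{proposition}\label{P.7.2}
Almost surely, for all large $T\in2^{\bbN}$, each $(t,z)\in\Phi$ with $t\le2T$ and $|z|\le T^2$ satisfies $z_1\le ct+cT$.
\end{proposition}

\begin{proof}
A sequence of steps leading to $(t,z)$ has length at most $2VT$ and lies in $B_{2T^2}(0)$. Except with probability $CT^{-d/2}$, this ball contains no bad cell of a scale larger than $T^{1/4}$.

Fix a type of scale $s\le T^{1/4}$, and let $N:=\lceil T/s^2\rceil\ge\sqrt T$. The number of sequences of $N$ cells in the ball with total length at most $2VT$ is at most $CT^{2d}(CT/N)^{dN}\le CT^{2d}(Cs^2)^{dN}$. If their first coordinates are $4s$-separated, then successive conditioning in Lemma \ref{L.7.1} shows that they are all bad with probability at most $s^{-10dN}$. So such a bad sequence exists with probability at most $CT^{2d}2^{-N}$. By the Borel-Cantelli Lemma, there is none for any type when $T$ is large.

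A fast step of scale $s$ crosses at most $Cs$ layers. So the fast steps of one type together cross at most $Cs(N-1)\le CT/s$ distinct layers, and all the fast steps cross at most $CT/W_{j_0}\le cT/2$. The slow steps cross at most $ct$ layers in the forward direction. Hence $z_1\le s_0+ct+cT/2$.
\end{proof}

\subsection{The dynamics outside $\Phi$}
Let $u$ be the solution with $u(0,\cdot)=\chi_\calH$. Let $t_\frg\in[0,\infty]$ be the first time when $u\ge\theta$ somewhere in $K_\frg$, and let $\calO(t):=\bigcup_{t_\frg\le t}K_\frg$. The reaction vanishes in $K_\frg$ before time $t_\frg$. Call $\frg$ \emph{good} if $t_\frg<\infty$ and $(t_\frg,z_\frg)\notin\Phi$.

\begin{proposition}\label{P.7.3}
(a) If $(t,z)\notin\Phi$, $|\xi-z|\le R_0$, and $d(\xi,\calO(t))\ge1$, then $u(t,\xi)\le\frac12$.

(b) Each good gate $\frg$ has a \emph{cause}. This is an enabled clause with head $\frg$ whose premises $\frg'$ satisfy $t_{\frg'}\le t_\frg-\tau_0$.

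(c) Each good marker has a \emph{lineage}. This is a sequence of gates that starts with the marker, continues with a premise of the cause of the preceding gate, and ends with a gate $\Wk(n,x,\beta)$. Its markers, read backward, represent a chain from $x$ in layer $n$ and base $\beta$.
\end{proposition}

We fix one cause and one lineage for each such gate, and call $\beta$ the base of the marker. The lineages constructed below are consistent: each one continues with the lineage of any marker on it. Passage from a premise to the head of a cause is a step, and it is slow when both lie in one layer. So all the gates of a lineage are good. A good walker gate lies at a base by (C2).

The \emph{lead} of $(t,z)\notin\Phi$ is the infimum of the durations of all steps, of any kind, from $\Phi$ to $(t,z)$. If it is finite, let $j(t,z)$ be the least $j\ge j_0$ such that the lead is less than $W_{j+1}$. Then
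\begin{equation}\label{7.2}
\text{$z$ is not bad of type $(j,1)$ or $(j,2)$ for any $j\ge j(t,z)$.}
\end{equation}
If the lead is infinite, then repeated use of (b) shows that there is no step from any $(t_\frg,z_\frg)$ to $(t,z)$. This case will be trivial below.

\begin{lemma}\label{L.7.4}
Let $(t,z)\notin\Phi$ have finite lead. Let either $s=0$, $z^\circ=z$, and $j=j(t,z)$, or
\[
s\ge W_i,\qquad|z^\circ-z|\le2W_i^{1/2+\delta},\qquad j=\max\{i,j(t,z)\}
\]
for some $i\ge j_0$. Assume that (b) and (c) hold for gates with $t_\frg\le t-s$. Start from all such gates at $z^\circ$ and pass repeatedly to premises of causes, stopping at markers and walker gates. Then the gates where we stop have at most $m_0$ distinct bases. If there is any such gate, then $N_j(z^\circ)\ge1$, unless $s=0$ and the lead is less than $W_{j_0}$.
\end{lemma}

\begin{proof}
Write $z^\circ=(n,x,\zeta)$. Let $\calG$ be the finite set of gates at cells $(n,x,\zeta')$ of the same sheet with $t_\frg\le t-s-|\zeta'-\zeta|/V$. Since $|z^\circ-z|\le cs/2$, they are all good. By \eqref{7.2}, none of the four events occurs at $z^\circ$ with any index $j'\ge j$.

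\emph{Step 1: the bases are active.} Take a marker or walker gate in $\calG$, with base $\beta$, and let $\ell$ be the level of its chain (zero for a walker gate). Follow its lineage to a walker gate. Continue through (C2) and further lineages until we first meet a gate that is not good, at some point $(t-\sigma,z^*)\in\Phi$. There is a step from this point to $(t,z)$. So $\sigma$ is at least the lead, $\sigma\ge s$, and the step is not slow. Hence $n-z_1^*>c\sigma/2$. By Lemma \ref{L.4.1}(i), the walker gates that we passed form a trajectory in base $\beta$, starting in layer $z_1^*+1$.

We also have $\sigma\ge|\beta-\zeta|/V$. Moreover, consecutive markers in a lineage have distinct indices $l\ne l'$, and $|E_l\nu-E_{l'}\nu'|\ge|\nu|/C$. So Lemma \ref{L.4.1}(ii) gives $\sigma\ge W_\ell/C$. With $j':=\max\{\ell,j,\iota(\beta)\}$ we conclude that $\sigma\ge W_{j'}/C$, and therefore $c\sigma/2-1\ge L_{j'}$. Thus $\beta$ is $(\ell,j)$-active at $z^\circ$. The only exception is when $s=0$, the lead is less than $W_{j_0}$, and $\ell,\iota(\beta)<j_0$. Since $M>2W_{j_0}$, this concerns at most one base.

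\emph{Step 2: the bases are few.} Let $W:=W_{\kappa j}$ and $\rho_\beta:=\max\{|\beta-\zeta|,W\}$. If $\ell>\kappa j$ and $\iota(\beta)\le\ell$, then (E1)$_\ell$ or (E2)$_j$ would occur. So $W_\ell\le\rho_\beta$, and each non-broadcast marker in $\calG$ is within distance $C\rho_\beta^{1/2}$ of its base. Since (E3)$_j$ fails, at most $m_0$ of the bases satisfy $|\beta-\zeta|\le4W$, and all but the exceptional one are counted by $N_j(z^\circ)$. The bases with $\iota(\beta)=\iota>\kappa j+1$ are counted by $N_\iota(z^\circ)<m_0$. Hence at most $C\ln\rho$ bases have $\rho_\beta\le\rho$.

\emph{Step 3: the scaffolds are short.} Join each scaffold gate in $\calG$ to the scaffold premises of its cause, and consider a connected component. It lies in a coset of some $\mathbb L_{l,l'}$. Call its gates caused by (C3) seeds, and let $\rho$ be the largest $\rho_\beta$ among the bases of their premises. The head of (C4) has the same height as its first premise. So the component has only the heights of its seeds, at most $C\rho^{1/2}\ln\rho$ values. Passing to the second premise raises the height, so we reach a seed from any gate in that many steps. The component is thus covered by $C\ln\rho$ balls of radius $C\rho^{1/2}\ln\rho$, and its diameter is at most $C\rho^{1/2}\ln^2\rho$.

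Each fan gate and broadcast marker in $\calG$ is within distance $C$ of a scaffold gate or a non-broadcast marker in $\calG$. So $\calG$ is covered by the balls of radius $\rho_\beta^{2/3}$ around the bases. At most $m_0$ of these meet $B_{3W}(\zeta)$, and their radii are at most $(4W)^{2/3}$. Therefore $B_{3W}(\zeta)\setminus B_{2W}(\zeta)$ contains a spherical shell around $\zeta$, of width more than $V\tau_0$, that is free of $\calG$.

We cannot cross this shell when passing to premises within $\calG$. A walker gate or non-broadcast marker inside it has $|\beta-\zeta|\le4W$. So does a broadcast marker, because its lineage leads within $\calG$ to a non-broadcast one. Both claims now follow from Step 2.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P.7.3}]
We use induction on time, in increments of $\tau_0\le s_0$. Assume that the three claims hold up to time $t-\tau_0$. Let $(t,z)\notin\Phi$ and $|\xi-z|\le R_0$. We apply \eqref{2.3}, stopping at $t$ or at the first time $s>0$ when one of the following happens:
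\begin{itemize}
\item[(1)] $s<s_0$ and $X_s\in\calO(t-s)$;
\item[(2)] $s\in[W_i,W_{i+1})$ with $i\ge j_0$, and $|X_s-\xi|>W_i^{1/2+\delta}$;
\item[(3)] $s\ge s_0$ and $d(X_s,\calO(t-s))<1$.
\end{itemize}
Before stopping, the reaction is at most $\eta$ when $s<s_0$. When $s\ge s_0$, the cell $z^\circ$ nearest to $X_s$ satisfies $|z^\circ-z|\le cs/2$. So $(t-s,z^\circ)\notin\Phi$, and the reaction vanishes by (a). For the same reason the initial datum can contribute only if $t<s_0$, and it then contributes at most $C\exp(-s_0/C)$ because $z_1>s_0$.

Case (2) has probability at most $C\sum_{i\ge j_0}\exp(-W_i^{2\delta}/C)$. Suppose that (3) happens first, with $s\in[W_i,W_{i+1})$. By Lemma \ref{L.7.4}, $X_s$ is within distance $R_0+1$ of a cell $z^\circ$ with $|z^\circ-z|\le2W_i^{1/2+\delta}$ and $N_j(z^\circ)\ge1$, where $j=\max\{i,j(t,z)\}$. Since (E4)$_j$ fails at $z$, there are at most $W_i^{d/2-5/4}$ such cells. So this case has probability at most $C\sum_{i\ge j_0}W_i^{-1/4}$.

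We fix $j_0$ so that these contributions add up to less than $\epsilon_0/20$. We then take $M$ so large that before time $s_0$, $X$ hits a body outside the sheet nearest to $\xi$ with probability at most $\epsilon_0/20$. Finally, let $\eta:=\epsilon_0/(20s_0)$. We obtain
\[
u(t,\xi)<\epsilon_0/4+\mathbf P_\xi\big(X_s\in K_\frg\text{ for some $s>0$ and $\frg$ in the nearest sheet with }t_\frg\le t-s\big).
\]
Now (a) follows from Lemma \ref{L.6.1}(ii). To prove (b), take $t=t_\frg$ and $\xi\in K_\frg$ with $u(t,\xi)\ge\theta(\xi,\omega)$. Lemma \ref{L.6.1}(iii) shows that $\xi$ is in the sensor of an enabled clause, and that none of its premises can have $t_{\frg'}>t-\tau_0$.

Claim (c) is clear if the cause is (C1), so let it be (C7), with fan gates at a cell $(n,x,\zeta)$. Trace each of these back through (C6) and (C5). For each $l\ne l'$ we find $\tau^l\in\bbN_0^r$ and markers $F_l$ and $G_l$ at a common cell. By induction, they represent true facts $F(x,\nu_l)$ and $G(x,\tilde\nu_l)$ in some bases $\beta_l$ and $\tilde\beta_l$, and
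\[
\beta_l+E_l\nu_l=\tilde\beta_l+E_l\tilde\nu_l,\qquad\zeta=\beta_l+E_l\big(\nu_l-\lambda(\tau^l)\big)+E_{l'}\lambda'(\tau^l).
\]
If there is no side premise, put $\tilde\beta_l:=\beta_l$ and $\tilde\nu_l:=\nu_l$. Lemma \ref{L.7.4} at the point $(t_\frg-\tau_0,(n,x,\zeta))\notin\Phi$ shows that at most $m_0$ bases occur. Since $m-1>m_0^2$, two indices $l_1\ne l_2$ have the same pair $(\beta,\tilde\beta)$. The ranges of $E_{l_1},E_{l_2},E_{l'}$ are independent, so the first identity gives $\tilde\beta=\beta$ and $\tilde\nu_{l_1}=\nu_{l_1}$, and the second gives $\nu_{l_1}=\lambda(\tau^{l_1})$. Our marker thus represents the conclusion of the rule in base $\beta$. If the rule is conditional, then $\zeta=\beta$ and the correct coin was read. We extend the lineage of $F_{l_1}$ along its fan, which proves (c).
\end{proof}

\section{Proofs of the Main Results}\label{S8}

\begin{proof}[Proof of Theorem \ref{T.1}]
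By Proposition \ref{P.6.2} and comparison, it remains to prove \eqref{1.2} when $u(0,\cdot)=\chi_\calH$. Let $T\in2^\bbN$ be large and $t\in[T,2T]$. If $z_1\ge\frac52ct$ and $|z|\le T^2/2$, then Proposition \ref{P.7.2} shows that $(t,z)\notin\Phi$ and that its lead is at least $cT/2V$. So by Lemma \ref{L.7.4}, a gate at $z$ can have $t_\frg\le t$ only if $N_j(z)\ge1$ for some $j$ with $W_{j+1}>cT/2V$. By \eqref{7.1}, this last event has probability at most $CT^{-3}$. Let $\mathcal A_T$ be the union of the balls $B_{R_0+1}(z)$ over all cells where it occurs.

Let $\xi_1\ge3ct$ and $|\xi|\le T^2/4$. Apply \eqref{2.3}, stopping when $X$ enters $\mathcal A_T$ or leaves $B_{T^{2/3}}(\xi)$. Until then the reaction vanishes by Proposition \ref{P.7.3}(a), and the initial datum is $0$ on this ball. Hence
\[
u(t,\xi)\le Y_T(\xi):=\mathbf P_\xi(X\text{ hits $\mathcal A_T$ by time }2T)+C\exp(-T^{1/3}/C).
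\]
By time $2T$, the Brownian motion comes within distance $R_0+1$ of at most $CT$ cells on average. So $\bbE Y_T(\xi)\le CT^{-2}$, and for each $K\in\bbN$ we almost surely have
\[
\sum_{T\in2^\bbN}T^{-d}\int_{B_{KT}(0)}Y_T(\xi)\,d\xi<\infty.
\]
This yields \eqref{1.2}. Finally, replace $f$ by $M^2f(Mx,u,\omega)$, and group the coins in each cube of side $M$ into one variable $\omega_y$. The new reaction satisfies \textbf{(H)}, and both speeds are multiplied by $M$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C.1}]
(i) The boundary of an open set is nowhere dense. So $u_\eps$ would converge uniformly to $0$ or to $1$ on some ball in the wedge $\{c_-t<x_1<c_+t\}$, contradicting \eqref{1.3} or \eqref{1.2}. A front speed would have to be both at most $c_-$ and at least $c_+$.

(ii) Let $K>0$. If $u(t,\xi)\ge\theta_2$, with $\xi_1\ge2c_-t$, $|\xi|\le Kt$, and $t$ large, then Lemma \ref{L.2.1} gives $u(2t,\cdot)\ge\frac12$ on $B_{c_0t}(\xi)$. This contradicts \eqref{1.2}, so the claim follows from \eqref{1.3}.

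(iii) The walker gate at the origin becomes hot for $v$. The strong law of large numbers gives hot emitters at points $\xi(t)$ such that $\xi(t)/t$ converges to some $y$ with $y_1\in(c_-,c_+)$. On the other hand, $v$ satisfies \eqref{1.2} by comparison with a solution starting from an integer translate of $\calH$. So we would have $\mathcal S\subseteq\{x_1\le c_-\}$, and $v(t,t\,\cdot)\to0$ uniformly near $y$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C.2}]
Let $R_1:=R+\sqrt d+2$, with $R$ from Lemma \ref{L.2.1}. Take $\Lambda_1$ so large that by Lemma \ref{L.2.2}, a hot emitter within distance $\sqrt d$ of $y\in I_\varrho$ gives $u\ge\frac34$ on $B_R(y)$ after a bounded time. Since $f_\varrho\ge f$, the gates from Proposition \ref{P.6.2} are still hot. The lattice points nearest to their emitters are distinct, and they are independent of $I_\varrho$. So almost surely, for each ball $B\subseteq\{0<x_1<c_+\}$ and all large $t$, one of these points near $tB$ lies in $I_\varrho$.

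Given a compact set $K\subseteq\{0<x_1<c_+\}$, pick $\lambda<1$ such that $\lambda^{-1}K$ also lies in this slab. Cover $\lambda^{-1}K$ by finitely many balls in the slab with radii at most $c_0(1-\lambda)/8$. Apply the above at time $\lambda t$, and then Lemma \ref{L.2.1}.
\end{proof}

\appendix
\section{Proof of Lemma \ref{L.4.1}}\label{SA}

\emph{Machines.} Increments, decrements, zero tests, copying, adding, erasing, multiplication by constants, and unit steps are all rules \eqref{4.1} with one premise. So a fact can act as a register machine walking on the lattice. Its predicate stores all data whose range depends only on $S,b,k$. Several rules with the same premise start parallel threads, and a thread collects the result of another as a side premise. Scratch registers are erased before this is done.

All rules carry the fuel along unchanged and ignore it, with three exceptions. Just before wait $j$, fuel $0$ is kept and fuel $h+1$ is replaced by each of $2^Ah+1,\dots,2^Ah+2^A$. The computation therefore continues simultaneously with all fuel values in $[0,P_j]$. The rule producing $\Exit$ erases all registers, and so does the reading of a coin.

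\emph{Coins.} A machine computes the label by pairing functions, and walks that far in direction $e_0$. A conditional rule then produces a fact with $\nu=0$ whose predicate records the coin. A rule with $\lambda\equiv0$ and $\lambda'(\tau)=\tau$ turns it into a broadcast. The machine uses this as a side premise and walks back. So it can apply any letter or its inverse in at most $C3^j$ rounds.

\emph{Calls.} A \emph{field} is a function on a subset of $\calP$ with values in $\{0,\dots,S+1\}$, specified by a name that is kept in the registers. A machine at $y$ learns the value of a field at $y$, or at a point one letter away, as follows. It sends there a messenger, which starts a new machine holding only the name, $j$, and the fuel. When the new machine has finished, it broadcasts the value, keeping these data and leaving the other registers free. The messenger uses the broadcast as a side premise, walks back, and serves as a side premise for the waiting machine.

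\emph{Fields.} All sums below are capped at $S+1$, and brackets denote indicators. For $y\in\mathcal X_i$ and a field $\mathsf v$, let $\Sigma_i\mathsf v(y)$ be the sum of $\mathsf v$ over the $i$-cluster of $y$. Let $\mathsf N_i\mathsf v(y)$ be the sum of $\mathsf v(yw)$ over those $w\in D_i^{\pm1}$ with $yw\in\mathcal X_i$, and let $\mathsf M_i:=\Sigma_i\mathsf N_i$. Define
\[
\deg_i:=\mathsf M_i1,\qquad \mathrm{cen}_i:=\big[\deg_i=S\text{ and }\mathsf M_i[\deg_i=1]=S\big],\qquad\mathsf U_i\mathsf v:=\Sigma_i\mathsf v+\mathsf M_i\Sigma_i\mathsf v.
\]
For any action of $\Gamma$, a point of $\mathcal X_i$ lies in $\mathcal X_{i+1}$ exactly when $\mathrm{cen}_i=1$ or $\deg_i=\mathsf M_i\mathrm{cen}_i=1$ there. Also $\Sigma_0\mathsf v=\mathsf v$, and $\Sigma_{i+1}\mathsf v$ equals $\mathsf U_i\mathsf v$ where $\mathrm{cen}_i=1$ and $\mathsf M_i\mathsf U_i\mathsf v$ elsewhere in $\mathcal X_{i+1}$. We evaluate these recursions by calls, with the two terms of $\mathsf U_i$ called in parallel. We evaluate $\mathsf N_i\mathsf v$ one letter at a time, with parallel calls over each alphabet. At the end of a word we first call membership in $\mathcal X_i$, and call $\mathsf v$ only if it holds. The earlier letters of the word are never stored.

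To compute $\psi_j(x)$, we use the fields indicating whether some completion of a partial word from $D_*$ leads into $\mathcal X_j$. With their help we walk along the first successful word. We then evaluate $\Sigma_j\mathsf v_*$, which calls $\mathsf v_*$ exactly at the points of the cluster. The machine for $\mathsf v_*$ tests whether $\mathrm{cen}_i=1$ for all $i<j$. This holds only at the root, and there the machine resumes the move of the walker.

\emph{Sizes.} Apart from a few indices that are at most $j$, a name is a string of operators $\Sigma_i,\mathsf N_i,\mathsf U_i$ applied to one of the basic fields above. A call only expands or removes the leftmost operator, or starts a new string. So the levels in a string are non-decreasing from left to right, with at most three operators at each level. The string is thus an integer with $j+1$ digits in an absolute base, and an absolute number $r$ of registers suffices.

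Let $a_i$ bound the number of successive calls needed to decide membership in $\mathcal X_i$. Let $a_i'$ bound the number that $\Sigma_i$ adds to those needed by its argument. The recursions give $a_{i+1}+a_{i+1}'\le C_*(a_i+a_i'+i+1)$, with an absolute $C_*$. The constants $S,b,k$ affect only the number of parallel threads, and the cost of one call by a constant factor. So there is an absolute $A$ such that the number of rounds, the distance traveled, and all registers other than the fuel in the computation of $\psi_j$ are at most $C2^{Aj}$. Wait $j$ and scatter $j$ obey the same bounds.

\emph{Conclusion.} By induction on derivations, all true broadcasts and returning messengers carry correct values. These occur only as side premises, so a chain from $x$ follows one thread of the computation started at $x$. This gives (i) and (ii), with the last claim in (ii) due to the countdown. Since $\mathsf N_i$ is evaluated only at points of $\mathcal X_i$, we also get (iii). In (iv), take the principal premise with all its fuel values. The one exception is the broadcast of a coin, whose premise has no fuel, and there we take the machine that is reading it. \qed

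\section{Proof of Lemma \ref{L.6.1}}\label{SB}

We make all choices $\bbZ^D$-periodically in one sheet, and repeat them in the others. Assign to the clauses distinct points near their cells. For a clause with $N$ premises, choose $N$ distinct points at distance $\rho_1$ from its point, one for each premise. For each gate, take the points of the clauses of which it is the head and the points assigned to it as a premise, and join them by a polygonal tree. In general position these trees are disjoint. The emitters are the balls of radius $\rho$ around the premise points. The \emph{core} of a gate is the union of its tree and its emitters, and its body is the closed $\rho_2$-neighborhood of the core. The sensors are the balls of radius $\rho_2$ around the clause points. Let $\epsilon_0:=(\rho/\rho_1)^{d-2}$, which is the probability of hitting an emitter from the point of its clause.

Since $D\le d-3$, we have $\sum_{z\in\bbZ^D}(1+|z|)^{2-d}<\infty$. So if $\rho_1$ is small, then from a sensor the emitters of all other clauses in the sheet are hit with total probability less than $\epsilon_0/20$, uniformly in small $\rho$. Next take $\rho$ so small that $N\epsilon_0\le\frac14$ for all clauses, and that from the point of a clause at least one of its emitters is hit with probability more than $(N-\frac1{10})\epsilon_0$. This is possible because two given emitters are both hit with probability $O(\epsilon_0^2)$.

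The $\rho_2$-neighborhood of a tree is covered by $C/\rho_2$ balls of radius $2\rho_2$, whose total capacity is $O(\rho_2^{d-3})$. So if $\rho_2$ is small, then from a sensor the neighborhoods of the other trees are hit with probability less than $\epsilon_0/20$. Enlarging the emitters by $\rho_2$ and moving the starting point within the sensor changes the above probabilities by as little as we wish. For small $\rho$ and $\rho_2$ we also get (ii), as well as the bound $\frac14$ for the probability of hitting another body of the sheet from any body. Finally, choose $\tau_0$ so that from a sensor the enlarged emitters of its clause are hit before time $\tau_0$ with probability less than $\epsilon_0/20$.

In the sensor of an enabled clause, let $\theta$ take values in $[(N-\frac12)\epsilon_0,\frac12]$, and let it equal $(N-\frac12)\epsilon_0$ on the concentric ball of radius $\rho_2/2$. If the late visits to one premise are disregarded, then the hitting probability in (iii) is at most $(N-1)\epsilon_0+\epsilon_0/4$. This proves (iii).

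Let $\theta_1\le\min\{\epsilon_0/2,1/(8N)\}$ for all clauses, and let $\chi=1$ on the $\rho_2/2$-neighborhoods of the cores. If the premises of a clause are hot from time $t$, then \eqref{2.3} and $f\ge0$ give
\[
u(t+C,\cdot)\ge(1-\theta_1)(N-\tfrac18)\epsilon_0\ge(N-\tfrac14)\epsilon_0
\]
on its sensor. Now apply Lemma \ref{L.2.2} with $a_0=(N-\frac14)\epsilon_0$, $a_1=1-\theta_1$, $\delta=1/(8N)$, and radius $\rho_2/2$. As $y(\cdot)$ we take paths in the core that go from the clause point to any given point of an emitter in unit time, and then stay there. The function $(u-\theta)_+(1-u)$ is bounded away from $0$ on the relevant sets, so the lemma applies when $\Lambda$ is large. This proves (i). \qed

\begin{thebibliography}{99}
\bibitem{AC} S. Armstrong and P. Cardaliaguet, \emph{Stochastic homogenization of quasilinear Hamilton-Jacobi equations and geometric motions}, J. Eur. Math. Soc. \textbf{20} (2018), 797--864.
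\bibitem{AW} D.~G. Aronson and H.~F. Weinberger, \emph{Multidimensional nonlinear diffusion arising in population genetics}, Adv. Math. \textbf{30} (1978), 33--76.
\bibitem{BSW} I. Benjamini, O. Schramm, and D.~B. Wilson, \emph{Balanced Boolean functions that can be evaluated so that every input bit is unlikely to be read}, Proc. 37th ACM Symposium on Theory of Computing, 2005; arXiv:math/0410282.
\bibitem{BL} M. Ben-Or and N. Linial, \emph{Collective coin flipping, robust voting schemes and minima of Banzhaf values}, Proc. 26th IEEE Symposium on Foundations of Computer Science, 1985.
\bibitem{B} B.~H. Bloom, \emph{Space/time trade-offs in hash coding with allowable errors}, Comm. ACM \textbf{13} (1970), 422--426.
\bibitem{CM} L.~A. Caffarelli and R. Monneau, \emph{Counter-example in three dimension and homogenization of geometric motions in two dimension}, Arch. Ration. Mech. Anal. \textbf{212} (2014), 503--574.
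\bibitem{CGGK} J.~T. Cox, A. Gandolfi, P.~S. Griffin, and H. Kesten, \emph{Greedy lattice animals I: upper bounds}, Ann. Appl. Probab. \textbf{3} (1993), 1151--1169.
\bibitem{FS} W.~M. Feldman and P.~E. Souganidis, \emph{Homogenization and non-homogenization of certain non-convex Hamilton-Jacobi equations}, J. Math. Pures Appl. \textbf{108} (2017), 751--782.
\bibitem{G} P. G\'acs, \emph{Reliable cellular automata with self-organization}, J. Stat. Phys. \textbf{103} (2001), 45--267.
\bibitem{LZ} J. Lin and A. Zlato\v s, \emph{Stochastic homogenization for reaction-diffusion equations}, Arch. Ration. Mech. Anal. \textbf{232} (2019), 813--871.
\bibitem{NR} J. Nolen and L. Ryzhik, \emph{Traveling waves in a one-dimensional heterogeneous medium}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{26} (2009), 1021--1047.
\bibitem{T} A.~L. Toom, \emph{Stable and attractive trajectories in multicomponent systems}, in Multicomponent Random Systems, Dekker, New York, 1980, 549--575.
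\bibitem{ZZ} Y.~P. Zhang and A. Zlato\v s, \emph{Long time dynamics for combustion in random media}, arXiv:2008.02391.
\bibitem{ZZq} Y.~P. Zhang and A. Zlato\v s, \emph{Quantitative homogenization for combustion in random media}, arXiv:2107.12174.
\bibitem{Zil} B. Ziliotto, \emph{Stochastic homogenization of nonconvex Hamilton-Jacobi equations: a counterexample}, Comm. Pure Appl. Math. \textbf{70} (2017), 1798--1809.
\bibitem{Z} A. Zlato\v s, \emph{Propagation of reactions in inhomogeneous media}, Comm. Pure Appl. Math. \textbf{70} (2017), 884--949.
\end{thebibliography}

\end{document}
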